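\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{Rm}}
\def\OB{\operatorname{OB}}
\def\inj{\operatorname{inj}}
\def\tr{\operatorname{tr}}
\def\p{\partial}
\def\e{\varepsilon}
\def\heat{(\partial_t-\Delta)}

\begin{document}

\title[Limits of K\"ahler manifolds]{Limits of K\"ahler manifolds with almost non-negative curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Tam proved that a non-collapsed Gromov-Hausdorff limit of complete K\"ahler manifolds with lower bounds on the Ricci and orthogonal bisectional curvatures is a complex manifold, and that it carries a K\"ahler-Ricci flow with scale-invariant estimates. We give a simpler proof of the full statement. It uses no heat kernel bounds, no Chern-Ricci flow and no volume convergence theorem. Their roles are taken by an energy inequality with a time-dependent exponent, a contraction mapping, and an average over geodesics.
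\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the structure of limits of complete K\"ahler manifolds under lower bounds for two curvatures. One is the Ricci curvature. The other is the following.

\begin{defn}
A K\"ahler metric has orthogonal bisectional curvature at least $k$, written $\OB\ge k$, if $\Rm(X,\bar X,Y,\bar Y)\ge k$ for all orthonormal $X,Y\in T^{1,0}M$.
\end{defn}

By Gromov's theorem, pointed complete manifolds of a fixed dimension with a common lower Ricci bound subconverge to a proper length space. Lee and Tam \cite[Theorem 1.1]{LT} showed that in the K\"ahler case, a lower bound for $\OB$ and non-collapsing force this space to be a complex manifold. Our purpose is to give a simpler proof of their theorem. Below, $V_g(x,r)$ is the volume of the ball $B_g(x,r)$.

\begin{thm}[Lee-Tam]\label{t-main}
Let $(M_i,g_i,p_i)$ be pointed complete K\"ahler manifolds of complex dimension $n$ with
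\[
\OB(g_i)\ge-1,\qquad \Ric(g_i)\ge-1,\qquad V_{g_i}(p_i,1)\ge v_0>0 .
\]
\begin{enumerate}
\item[{\bf(I)}] A subsequence converges in the pointed Gromov-Hausdorff sense to $(M_\infty,d_\infty,p_\infty)$, where $M_\infty$ is a complex manifold and $d_\infty$ is a complete distance inducing its topology. There are an increasing sequence $a_l>0$, a decreasing sequence $T_l>0$, and a smooth K\"ahler-Ricci flow $g_\infty(t)$ on $\bigcup_{l\ge1}B_{d_\infty}(p_\infty,l)\times(0,T_l]$ which on the $l$-th of these sets satisfies
\begin{equation}\label{e-main}
\Ric\ge-a_l,\qquad \OB\ge-a_l,\qquad |\Rm|\le a_l/t,\qquad \inj\ge\sqrt{t/a_l}.
\end{equation}
\item[{\bf(II)}] If $V_{g_i}(x,1)\ge v_0$ for all $i$ and all $x\in M_i$, then $a_l$ and $T_l$ can be taken independent of $l$. Each $g_\infty(t)$ is then a complete K\"ahler metric of bounded curvature on $M_\infty$, and its distance is quasi-isometric to $d_\infty$.
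\end{enumerate}
\end{thm}

The flow also attains $d_\infty$ as $t\to0$, see \eqref{e-dist}.

Under a lower bound for the bisectional curvature, Liu \cite{Liu} had shown earlier that the limit is a normal complex analytic space. The approach through local Ricci flows was developed in the Riemannian setting by Hochard \cite{H16,H19}, Simon-Topping \cite{ST1,ST2}, Lai \cite{Lai} and McLeod-Topping \cite{MT1,MT2}, with an important estimate of Bamler, Cabezas-Rivas and Wilking \cite{BCW}. Following these works and \cite{LT}, we deduce Theorem \ref{t-main} from the existence of a flow on a ``pyramid'', which is \cite[Theorem 1.2(I)]{LT}.

\begin{thm}\label{t-pyramid}
Given $n$ and $v_0>0$, there are a non-decreasing sequence $a_l\ge1$ and a non-increasing sequence $T_l>0$ with the following property. Let $(M,g_0,p)$ be a complete K\"ahler manifold of complex dimension $n$ with $\OB\ge-1$, $\Ric\ge-1$ and $V_{g_0}(p,1)\ge v_0$. For every $m$ there is a K\"ahler-Ricci flow starting from $g_0$ on $\bigcup_{l\le m}B_{g_0}(p,l)\times[0,T_l]$ which satisfies \eqref{e-main} on $B_{g_0}(p,l)\times(0,T_l]$. If $V_{g_0}(x,1)\ge v_0$ for all $x$, one may use constants $a_l$, $T_l$ that do not depend on $l$.
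\end{thm}

We keep the scheme of Hochard and Simon-Topping: improve the estimates of a local flow, prolong it on a slightly smaller set, and repeat. The steps are simplified as follows.

\begin{enumerate}
\item \emph{Lower curvature bounds.} In \cite{LT}, $\OB$ is controlled by Hochard's local version of the heat kernel argument of \cite{BCW}, and $\Ric$ by a separate tensor maximum principle. The more direct proof of Hochard's estimate in \cite{LTmp} combines Dirichlet heat kernel bounds with a further local maximum principle, recently sharpened by Flower \cite{Flower}. We control both curvatures by one function $\ell$, and estimate it by differentiating one weighted integral of $\ell^{q(t)}$. Moving exponents and exponential weights are devices of Gross \cite{Gross} and Davies \cite{Davies}. Here the exponent serves to make the scalar curvature term integrable in time.

\item \emph{Volume.} The lower volume bound used in \cite{LT} is due to Simon \cite{Simon} and Simon-Topping \cite{ST1}, and rests on the volume convergence theory of Colding and Cheeger-Colding. We obtain it from Liouville's theorem for the geodesic flow. Averaging of this kind is familiar from Croke \cite{Croke} and from the segment inequality \cite{CC}.

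\item \emph{Prolongation.} In \cite{LT} a local flow is prolonged by a conformal completion and the Chern-Ricci flow \cite{LTcr}. We cut off the nonlinear term of the Monge-Amp\`ere equation and apply the contraction principle.

\item \emph{Induction and limit.} We let the constants vary continuously with the distance to $p$. It is then enough to improve each estimate by a fixed factor, so no point-picking is needed, and one extension step builds the whole pyramid. Finally, we put charts directly on Gromov's limit instead of gluing local limits and identifying the result.
\end{enumerate}

Besides standard tools, we quote two facts that also underlie \cite{LT}: the algebraic null-vector condition for $\OB\ge0$, and the theorem of Ni and Li-Ni on ancient solutions.

Section \ref{s-est} contains the a priori estimates. Theorem \ref{t-pyramid} is proved in Section \ref{s-exist}, and Theorem \ref{t-main} in Section \ref{s-limit}. The appendix states the quoted results and proves the distance estimate that we need.

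\section{Curvature estimates}\label{s-est}

The K\"ahler-Ricci flow is $\p_tg=-\Ric$. We use the complex normalizations $R=g^{i\bar j}R_{i\bar j}$, $\Delta=g^{i\bar j}\p_i\p_{\bar j}$ and $|\nabla f|^2=g^{i\bar j}f_if_{\bar j}$, so that $\p_t\,dV_t=-R\,dV_t$. A subscript $t$ on $B$, $V$ or $d$ refers to $g(t)$. The constants $c_n$, $C_n$ depend only on $n$, and $\beta=\beta(n)$ is the constant of Lemma \ref{l-dist}. At each point of space-time put
\[
\ell=\min\{k\ge1:\ \OB\ge-k\ \text{ and }\ \Ric\ge-k\}.
\]
Thus $1\le\ell\le1+C_n|\Rm|$. The next lemma combines computations from \cite{BCW} and \cite{LiNi}.

\begin{lma}\label{l-ell}
Along a K\"ahler-Ricci flow, $\ell$ is locally Lipschitz and
\begin{equation}\label{e-ell}
\heat\ell\le R\ell+2n\ell^2
\end{equation}
in the sense of distributions.
\end{lma}

\begin{proof}
Locally, $\ell$ is the maximum of a compact family of smooth functions, so it is semiconvex. It is therefore twice differentiable almost everywhere, and the singular part of its Hessian is non-negative. Hence it suffices to find at each point a smooth $f\le\ell$ which touches $\ell$ and satisfies $\heat f\le R\ell+2n\ell^2$ at that point.

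Extend a unitary frame at the point by radial parallel transport in space and by $\p_te=\frac12\Ric(e)$ in time. It stays unitary, and at the point the components of the curvature satisfy
\[
\heat R_{i\bar jk\bar l}=Q(\Rm)_{i\bar jk\bar l},\qquad \heat R_{i\bar j}=\sum_{p,q}R_{i\bar jp\bar q}R_{q\bar p},
\]
with $Q$ as in \eqref{e-Q}. There are three cases.

If $\ell=1$, take $f=1$ and use $R\ge-n$.

If $-\ell$ is the least eigenvalue of $\Ric$, diagonalize $\Ric$ with eigenvalues $-\ell=\lambda_1\le\dots\le\lambda_n$. Then $f=-R_{1\bar1}$ works, because
\[
\heat R_{1\bar1}=\lambda_1^2+\sum_{i>1}R_{1\bar1i\bar i}(\lambda_i-\lambda_1)\ge-\ell(R+n\ell).
\]

Otherwise $R_{1\bar12\bar2}=-\ell$ in some unitary frame. The tensor $S_{i\bar jk\bar l}=R_{i\bar jk\bar l}+\ell(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})$ has $\OB\ge0$ and $S_{1\bar12\bar2}=0$. Applying Lemma \ref{l-null} and expanding $Q(S)$ gives
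\[
0\le Q(S)_{1\bar12\bar2}=Q(\Rm)_{1\bar12\bar2}+\ell(R_{1\bar1}+R_{2\bar2})+(n+1)\ell^2 .
\]
Since $\Ric\ge-\ell$, we have $R_{1\bar1}+R_{2\bar2}\le R+(n-2)\ell$. So $f=-R_{1\bar12\bar2}$ works.
\end{proof}

The rest of this section has the following setting, with parameters $a,K\ge1$ and $0<v\le1$.

\medskip
\noindent{\bf(H)} \emph{$(M,g_0)$ is a complete K\"ahler manifold with $\ell(g_0)\equiv1$ and $V_0(x,1)\ge v$. On $U=B_0(x,t^{1/4})$ there is a K\"ahler-Ricci flow $g(s)$, $s\in[0,t]$, with $g(0)=g_0$ and $|\Rm(g(s))|\le a/s$.}
\medskip

Let $\Lambda$ be an upper bound for $a$, $K$ and $1/v$. We call $t$ \emph{small} if it is below a positive threshold depending only on $n$ and $\Lambda$. This always includes $Kt\le1$.

We begin with the volume. It matters that the bound does not involve $a$ or $K$.

\begin{prop}\label{p-vol}
Assume {\bf(H)}, with $\ell\le K$ on $U\times[0,t]$ and $t$ small. Then
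\[
V_t(x,r)\ge c_nv\,r^{2n}\qquad\text{for }0<r\le\tfrac12t^{1/4}.
\]
Consequently $\inj_{g(t)}(x)\ge c\sqrt t$, where $c>0$ depends only on $n$ and upper bounds for $a$ and $1/v$.
\end{prop}

\begin{proof}
Here $C$ depends on $n$ and $\Lambda$. Put $L=\frac14t^{1/4}$, $h=e^{-Kt}g(t)$ and $A=g_0-h$. The lower Ricci bound gives $A\ge0$. We show that $A$ is small on average.

Let $G$ be the compact set of $g_0$-unit vectors $\xi$, based in $\overline{B_0(x,L)}$, whose $g_0$-geodesic $\gamma_\xi$ is minimizing on $[0,L]$. By Lemma \ref{l-dist}, such a segment has $g(t)$-length at least $L-\beta\sqrt{at}$. Hence for $\xi\in G$,
\begin{equation}\label{e-line}
\int_0^LA(\gamma_\xi',\gamma_\xi')\le2\int_0^L\big(1-|\gamma_\xi'|_h\big)\le KtL+2\beta\sqrt{at}\le C\sqrt t .
\end{equation}
On the unit tangent bundle of $(M,g_0)$, set $F(\xi)=A(\xi,\xi)$ for $\xi\in G$ and $F=0$ elsewhere. Then \emph{every} unit vector $\xi$ satisfies
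\[
\int_0^LF(\gamma_\xi'(\sigma))\,d\sigma\le C\sqrt t .
\]
Indeed, apply \eqref{e-line} at the first $\sigma$ for which $\gamma'_\xi(\sigma)\in G$, and use $A\ge0$. This integral vanishes unless $\xi$ is based in $\overline{B_0(x,2L)}$. We integrate it against the Liouville measure, which the geodesic flow preserves, and obtain
\begin{equation}\label{e-liouville}
L\int_GA(\xi,\xi)\,d\xi\le C\sqrt t\,L^{2n}.
\end{equation}

Next, let $y\in B_0(x,L)$ and let $G_y$ be the fibre of $G$ over $y$. We have $V_0(y,2)\ge v$ and, since $t$ is small, $V_0(y,L)\le v/2$. Each point of $B_0(y,2)\setminus B_0(y,L)$ is reached by a minimizing geodesic with initial vector in $G_y$. Bishop's bound for the Jacobian of $\exp_y$ therefore gives $|G_y|\ge c_nv$. For a unit vector $e$, the band $\{|\langle\xi,e\rangle|\le\theta\}$ in the unit sphere has measure at most $C_n\theta$. Taking $\theta$ a small multiple of $v$ shows that $\int_{G_y}\langle\xi,e\rangle^2\,d\xi\ge c_nv^3$. Diagonalizing $A$, we get $\int_{G_y}A(\xi,\xi)\,d\xi\ge c_nv^3\tr_{g_0}A$. So \eqref{e-liouville} yields
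\[
\int_{B_0(x,L)}\tr_{g_0}A\;dV_0\le Ct^{1/4}L^{2n}.
\]

The eigenvalues of $A$ lie in $[0,1]$, so $dV_t\ge dV_h\ge(1-\tr_{g_0}A)\,dV_0$. Also $V_0(x,L)\ge c_nvL^{2n}$ by the Bishop-Gromov inequality. Thus for small $t$, the $g(t)$-volume of $B_0(x,L)$ is at least $\frac12c_nvL^{2n}$. By $g(t)\le e^{Kt}g_0$ and Lemma \ref{l-dist},
\[
B_0(x,L)\subset B_t(x,2L)\subset B_0(x,3L)\Subset U .
\]
As $KL^2\le1$ for small $t$, the Bishop-Gromov inequality for $g(t)$ gives the volume bound. The injectivity radius bound follows from (S2) in the appendix.
\end{proof}

The next estimate is a form of Perelman's blow-up argument \cite[Section 11]{Perelman}. The bound in {\bf(H)} already controls the curvature near the point in question.

\begin{prop}\label{p-rm}
There is $a_0\ge1$, depending only on $n$ and an upper bound for $1/v$, such that the following holds. Under the assumptions of Proposition \ref{p-vol}, if $a\ge a_0$ then
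\[
|\Rm|(x,t)\le\frac a{8t}.
\]
\end{prop}

\begin{proof}
If not, there are counterexamples with $v$ bounded below and $a_j\to\infty$. Put $\lambda_j=a_j/t_j$ and $\tilde g_j(s)=\lambda_jg_j(t_j+s/\lambda_j)$ for $s\in[-a_j/2,0]$. These flows satisfy
\[
|\Rm|\le2,\qquad |\Rm|(x_j,0)>\tfrac18,\qquad \OB,\ \Ric\ge-K_jt_j/a_j\ge-1/a_j .
\]
By Proposition \ref{p-vol}, the $\tilde g_j(0)$-balls about $x_j$ of radius up to $\frac12\sqrt{a_j}$ are precompact and have volume ratios bounded below, uniformly in $j$. By (S2) and (S3), a subsequence converges to a complete non-flat ancient K\"ahler-Ricci flow with bounded curvature, $\OB\ge0$ and $\Ric\ge0$. It has maximal volume growth at time $0$, and hence at all times because the curvature is bounded. This contradicts Theorem \ref{t-ancient}.
\end{proof}

The last estimate improves the lower curvature bound and carries it forward in time.

\begin{prop}\label{p-ell}
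There is $C_0\ge1$, depending only on $n$ and upper bounds for $a$ and $1/v$, such that the following holds. Assume {\bf(H)}, with $\ell\le K$ on $U\times[0,t/2]$ and $t$ small. Then
\[
\ell(x,t)\le C_0\sqrt K .
\]
\end{prop}

\begin{proof}
In this proof $c$ and $C$ have the same dependence as $C_0$. In particular they do not depend on $K$. Put $m(s)=\sup_U\ell(\cdot,s)$. Then $m\le K\le1/t$ on $[0,t/2]$ and $m\le C/t$ on $[t/2,t]$. Hence $\int_0^tm\le C$, and
\begin{equation}\label{e-mono}
g(s')\le Cg(s)\qquad\text{for }0\le s\le s'\le t .
\end{equation}

We use a cutoff that is independent of time. Let $d$ be the distance from $x$ in $(U,g(t))$, and set
\[
\delta=\exp\big(-\tfrac12t^{-1/4}\big),\qquad \zeta=\big(e^{-d/\sqrt t}-\delta\big)_+ .
\]
Lemma \ref{l-dist} gives $d\ge d_0(x,\cdot)-\beta\sqrt{at}$. So $\zeta$ has compact support in $U$ for small $t$. By Bishop's inequality for $g_0$ and by \eqref{e-mono},
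\begin{equation}\label{e-zeta}
\int_U\zeta^2\,dV_0\le Ct^n,\qquad |\nabla\zeta|^2_{g(s)}\le\frac Ct(\zeta^2+\delta^2)\quad\text{for }0\le s\le t.
\end{equation}

Now define
\[
u=\frac\ell K,\qquad q(s)=\min\Big\{2,\;1+\sqrt{2s/t}\Big\},\qquad \mathcal E(s)=\int_Uu^{q(s)}\zeta^2\,dV_s .
\]
The function $\mathcal E$ is continuous on $[0,t]$ and locally Lipschitz on $(0,t]$. Differentiating the exponent produces the term $q'u^q\log u$. It is non-positive, since $u\le1$ as long as $q'\ne0$. By \eqref{e-ell}, $\p_s\,dV_s=-R\,dV_s$ and integration by parts, for almost every $s$,
\begin{align*}
\mathcal E'&\le\int_U\Big(-q(q-1)u^{q-2}|\nabla u|^2\zeta^2+2qu^{q-1}\zeta|\nabla u||\nabla\zeta|\Big)dV_s\\
&\qquad+\int_U\big((q-1)R+2nq\ell\big)u^q\zeta^2\,dV_s\\
&\le\frac q{q-1}\int_Uu^q|\nabla\zeta|^2\,dV_s+\Big(\frac{C(q-1)}s+4n\,m(s)\Big)\mathcal E .
\end{align*}
The exponent was chosen so that
\[
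\frac{q-1}s+\frac1{(q-1)t}\le\frac3{\sqrt{st}} .
\]
Moreover $u\le C/t$, so $\delta^2\int_Uu^q\,dV_s\le C\delta^2t^{-2}\le t^n/K$ for small $t$. With \eqref{e-zeta} we obtain
\[
\mathcal E'\le\Big(\frac C{\sqrt{st}}+4n\,m(s)\Big)\Big(\mathcal E+\frac{t^n}K\Big).
\]
The first factor has integral at most $C$ over $[0,t]$. Since $q(0)=1$ and $u(\cdot,0)=1/K$, we have $\mathcal E(0)\le Ct^n/K$. Gronwall's inequality gives $\mathcal E\le Ct^n/K$ on $[0,t]$. As $q=2$ on $[t/2,t]$, this says that
\begin{equation}\label{e-L2}
\int_U\ell^2\zeta^2\,dV_s\le CKt^n\qquad\text{for }t/2\le s\le t .
\end{equation}

Proposition \ref{p-vol} applies at time $t/2$. So $g(t/2)$ has normal coordinates on $B_{t/2}(x,c\sqrt t)$. On $P=B_{t/2}(x,c\sqrt t)\times[t/2,t]$ we have $\zeta\ge c$ and $(\p_s-\Delta)\ell\le C\ell/t$. After parabolic rescaling by $1/t$, this operator is uniformly parabolic in these coordinates, with coefficients bounded in $C^1$, by (S1) and (S2). The mean value inequality in (S4) and \eqref{e-L2} give
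\[
\ell(x,t)^2\le Ct^{-n-1}\iint_P\ell^2\,dV_s\,ds\le CK . \qedhere
\]
\end{proof}

\section{Existence of K\"ahler-Ricci flow}\label{s-exist}

\subsection{The flow near a compact set}

For a subset $E$ of a Riemannian manifold, let $E_r$ denote its open $r$-neighbourhood.

\begin{lma}\label{l-local}
Let $(N,h)$ be a K\"ahler manifold, not necessarily complete, and let $E$ be a compact set with $E_3\Subset N$. Suppose that $\inj\ge\iota>0$ and $|\nabla^k\Rm|\le A_k$ on $E_3$ for all $k\ge0$. There are $\mu\in(0,1]$, depending only on $n$, $\iota$ and the $A_k$, and a smooth K\"ahler-Ricci flow $h(s)$ on $E_{1/2}\times[0,\mu]$, such that $h(0)=h$ and $|\Rm(h(s))|\le|\Rm(h)|+\frac14$ pointwise.
\end{lma}

\begin{proof}
The constants $C$ depend only on $n$, $\iota$ and the $A_k$. Let $\chi:N\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $E_1$ and to $0$ outside $E_2$. Fix a smoothly bounded open set $\Omega$ with $E_3\subset\Omega\Subset N$. For $\tau\le1$, let $\|\cdot\|$ be the parabolic H\"older norm $C^{1/2,1/4}$ over $\overline{E_2}\times[0,\tau]$, measured in normal coordinate balls of a fixed size.

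For a H\"older function $f$ on $N\times[0,\tau]$ vanishing outside $E_2$, let $\varphi_f$ solve $(\p_s-\Delta_h)\varphi_f=f$ on $\Omega$ with zero initial and boundary values. The maximum principle gives $|\varphi_f|\le\sup|f|$. The interior Schauder estimate in (S4) then gives $\|\p\bar\p\varphi_f\|\le C\|f\|$. The geometry outside $E_3$ does not enter this bound. Define
\[
W_f=h^{-1}\big(\p\bar\p\varphi_f-s\Ric(h)\big),\qquad
\mathcal Tf=\chi\cdot\big(\log\det(1+W_f)-\tr W_f-sR_h\big).
\]
The function $\log\det(1+W)-\tr W$ is smooth near $W=0$ and vanishes there to second order. Also $\|s\Ric(h)\|\le C\tau^{3/4}$. So if $\e$ is small, $\tau^{3/4}=\e^2$ and $\|f\|,\|\tilde f\|\le\e$, then
\[
\|\mathcal Tf\|\le C\e^2,\qquad \|\mathcal Tf-\mathcal T\tilde f\|\le C\e\|f-\tilde f\| .
\]
Fix $\e$ so that $\mathcal T$ is a contraction of this ball and $|W_f|\le\frac12$ on it. Let $f$ be the fixed point, and put $\varphi=\varphi_f$ and $h(s)=h-s\Ric(h)+\p\bar\p\varphi$. Since $\tr W_f=\Delta_h\varphi-sR_h$, on $E_1$ we have
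\[
\p_s\varphi=\log\frac{\det h(s)}{\det h},\qquad \varphi(\cdot,0)=0 .
\]
Differentiating this equation and applying the interior Schauder estimate repeatedly shows that $\varphi$ is smooth on $E_{1/2}\times[0,\tau]$, with uniform bounds for each derivative. Applying $\p\bar\p$ gives $\p_sh(s)=-\Ric(h(s))$. The derivative bounds give $|\Rm(h(s))|\le|\Rm(h)|+Cs$, and we take $\mu=\min\{\tau,1/(4C)\}$.
\end{proof}

\subsection{The flow on a pyramid}

Let $(M,g_0,p)$ be as in Theorem \ref{t-pyramid}. Write $|x|=d_0(p,x)$ and $B(r)=B_0(p,r)$. Volume comparison provides a non-increasing function $v(r)\in(0,1]$ with $V_0(x,1)\ge v(|x|)$. Choose continuous non-decreasing functions $a(r)$ and then $K(r)$ such that
\begin{equation}\label{e-choice}
a(r)\ge a_0\big(n,v(r)\big),\qquad K(r)\ge2\,C_0\big(n,v(r),2a(r)\big)^2,
\end{equation}
where $a_0$ and $C_0$ come from Propositions \ref{p-rm} and \ref{p-ell}. All three functions depend only on $n$ and $v_0$. In the \emph{uniform case}, where $V_0(x,1)\ge v_0$ for all $x$, we take them to be constant.

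Call a local K\"ahler-Ricci flow starting from $g_0$ \emph{controlled} if, wherever it is defined,
\[
|\Rm|(x,s)\le a(|x|)/s\qquad\text{and}\qquad \ell(x,s)\le K(|x|).
\]

\begin{lma}\label{l-step}
For each $l\ge1$ there are $\tau_l>0$ and $\mu_l\in(0,1]$, depending only on $n$, $v_0$ and $l$, with the following property. If $r\le l+1$ and $0<t\le\tau_l$, any controlled flow on $B(r)\times[0,t]$ can be continued to a controlled flow on
\[
B(r-4t^{1/4})\times[0,(1+\mu_l)t].
\]
In the uniform case, $\tau_l$ and $\mu_l$ do not depend on $l$.
\end{lma}

\begin{proof}
Let $\Lambda$ be the value of $\max\{2a,2K,1/v\}$ at $l+1$. Choose $\tau_l$ so that $2\tau_l$ is small in the sense of Section \ref{s-est}, and so that
\[
a(|y|)\le2a(|x|),\quad K(|y|)\le2K(|x|)\qquad\text{if }x,y\in B(l+1),\ d_0(x,y)\le2\tau_l^{1/4}.
\]
At a point $x$ we use the results of Section \ref{s-est} with the parameters $v(|x|)$, $2a(|x|)$ and $2K(|x|)$.

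For $x\in B(r-t^{1/4})$, Propositions \ref{p-vol} and \ref{p-rm} and Shi's estimates (S1) give
\[
|\Rm|(x,t)\le\frac{a(|x|)}{4t},\qquad \inj_{g(t)}(x)\ge\iota\sqrt t,\qquad |\nabla^k\Rm|(x,t)\le A_kt^{-1-k/2},
\]
with $\iota$ and $A_k$ depending only on $n$, $\Lambda$ and $k$. Put $h=g(t)/t$ and $E=\overline{B(r-2t^{1/4})}$. Since $t$ is small, Lemma \ref{l-dist} shows that the $3$-neighbourhood of $E$ with respect to $h$ lies in $B(r-t^{1/4})$. Lemma \ref{l-local} now gives $\mu_l=\mu(n,\Lambda)$ and a flow $h(\cdot)$ near $E$. Set $g(s)=t\,h(s/t-1)$ for $t\le s\le(1+\mu_l)t$. The extended flow is smooth across $s=t$, because the equation expresses time derivatives through space derivatives. At the new times,
\[
|\Rm|(x,s)\le\frac{a(|x|)+1}{4t}\le\frac{a(|x|)}{2t}\le\frac{a(|x|)}s\qquad\text{for }x\in E.
\]

It remains to bound $\ell$. Let $x\in B(r-4t^{1/4})$ and $t\le s\le(1+\mu_l)t$. Then $B_0(x,s^{1/4})\subset E$ and $s/2\le t$. So Proposition \ref{p-ell} applies at $(x,s)$, and by \eqref{e-choice},
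\[
\ell(x,s)\le C_0\sqrt{2K(|x|)}\le K(|x|).
\]
In the uniform case, none of the choices depends on $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-pyramid}]
Choose a non-increasing sequence $0<S_l\le\tau_l$, constant in the uniform case, with
\begin{equation}\label{e-sum}
4S_l^{1/4}\sum_{k\ge0}(1+\mu_l)^{-k/4}\le1 .
\end{equation}
Lemma \ref{l-local}, applied to $g_0$ and $\overline{B(m+2)}$, gives a flow for some positive time depending on $g_0$. Since $a\ge1$ and $K\ge2$, it is controlled on $B(m+2)$ if we shorten that time.

We now take $l=m+1,m,\dots,1$ in turn. Given a controlled flow on $B(l+1)\times[0,t]$, apply Lemma \ref{l-step} repeatedly for as long as the final time is less than $S_l$. The times at which it is applied form a geometric progression with ratio $1+\mu_l$, and all are less than $S_l$. By \eqref{e-sum} the radius drops by at most $1$ in total. We arrive at a controlled flow on $B(l)\times[0,t']$ with $t'\ge\max\{t,S_l\}$, which is the input for the next value of $l$.

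No step changes the flow where it was already defined. We thus obtain one controlled flow on $\bigcup_{l\le m+1}B(l)\times[0,S_l]$. Put $T_l=S_{l+1}$. For $l\le m$, Proposition \ref{p-vol} applies at every point of $B(l)\times(0,T_l]$ and bounds the injectivity radius there. So \eqref{e-main} holds with $a_l$ depending only on $n$ and on the values of $v$, $a$, $K$ at $l+1$.
\end{proof}

\section{Gromov-Hausdorff limits}\label{s-limit}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $g_i(t)$ be the flow of Theorem \ref{t-pyramid} on $M_i$ with $m=i$, and write $B_i(r)=B_{g_i}(p_i,r)$. After shifting the index, we may assume that for large $i$ the flow is defined on $B_i(l+2)\times[0,T_l]$ and satisfies \eqref{e-main} there. Decreasing $T_l$, we also assume $a_lT_l\le1$ and $\beta\sqrt{a_lT_l}\le\frac14$. On this set the lower Ricci bound gives
\begin{equation}\label{e-shrink}
g_i(t)\le e^{a_l(t-s)}g_i(s)\le4g_i(s)\qquad\text{for }s\le t .
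\end{equation}

By Gromov's theorem, a subsequence converges to a proper length space $(M_\infty,d_\infty,p_\infty)$. We realize the convergence inside a common metric space, and write $B_\infty(r)=B_{d_\infty}(p_\infty,r)$. We construct the complex structure and the flow on this space, using normal coordinates as in the usual proof of Cheeger-Gromov compactness.

\medskip
\noindent{\sc Step 1: Charts.} Fix $l$, a point $x\in B_\infty(l)$ and points $x_i\to x$. Let $\psi_i$ be the exponential map of $g_i(T_l)$ at $x_i$, on the ball $D=D(0,\e)\subset\mathbb R^{2n}$. By \eqref{e-main} and (S2), we can choose $\e=\e(n,a_l,T_l)<\frac14$ so that $\psi_i$ is an embedding and $\psi_i^*g_i(T_l)$ lies between $\frac14$ and $4$ times the Euclidean metric. By Lemma \ref{l-dist}, $\psi_i(D)\subset B_{g_i}(x_i,\frac12)$.

The curvature bound gives $g_i(s)\le(T_l/s)^{C_na_l}g_i(T_l)$. Applying Lemma \ref{l-dist} at time $s$ to the image of a line segment, we get
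\begin{equation}\label{e-equi}
d_{g_i}(\psi_i(z),\psi_i(z'))\le2(T_l/s)^{C_na_l}|z-z'|+\beta\sqrt{a_ls}\qquad\text{for all }0<s\le T_l .
\end{equation}
In the other direction, \eqref{e-shrink} gives
\begin{equation}\label{e-open}
B_{g_i}(\psi_i(z),r)\subset\psi_i(D(z,4r))\qquad\text{whenever }D(z,4r)\Subset D .
\end{equation}
By \eqref{e-equi} the maps $\psi_i$ are equicontinuous. So a subsequence converges uniformly to a continuous map $\psi:D\to M_\infty$.

Let $D(z,4r)\Subset D$. Since $\psi_i$ is injective, \eqref{e-open} shows that $d_\infty(\psi(z),\psi(z'))\ge r$ if $z'\notin D(z,4r)$. Passing to the limit in \eqref{e-open} also gives $B_{d_\infty}(\psi(z),r)\subset\psi(\overline{D(z,4r)})$. Hence $\psi$ is injective and open, and is a homeomorphism onto a neighbourhood of $x$. For each $l$, choose finitely many such charts for which the sets $\psi(D(0,\e/4))$ cover $B_\infty(l)$. Take one diagonal subsequence for all of them.

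\medskip
\noindent{\sc Step 2: The complex structure and the flow.} By (S1), (S2) and the flow equation, the metrics $\psi_i^*g_i(t)$ are uniformly positive and bounded in every $C^k$ on compact subsets of $D\times(0,T_l]$. The complex structures $\psi_i^*J_i$ are orthogonal and parallel for these metrics, so they too are bounded in every $C^k$. Passing to a subsequence, both converge smoothly in every chart.

Let $\psi$ and $\tilde\psi$ be two charts. Near a point of their overlap, \eqref{e-open} shows that $\tilde\psi_i^{-1}\circ\psi_i$ is defined for large $i$ and converges to $\tilde\psi^{-1}\circ\psi$. For a fixed small $t>0$, these maps are isometries between $\psi_i^*g_i(t)$ and $\tilde\psi_i^*g_i(t)$. Their first derivatives are therefore bounded. The transformation law for the Christoffel symbols then bounds all higher derivatives, so the convergence is smooth.

Thus the charts form a smooth atlas for the metric topology of $M_\infty$. The limit tensors agree on overlaps. They define an almost complex structure $J_\infty$ on $M_\infty$ and a Ricci flow $g_\infty(t)$ on $\bigcup_lB_\infty(l)\times(0,T_l]$, for which $J_\infty$ is orthogonal and parallel. So $J_\infty$ is integrable by the Newlander-Nirenberg theorem, and $g_\infty(t)$ is a K\"ahler-Ricci flow.

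The three curvature bounds in \eqref{e-main} pass to the limit. For the injectivity radius, let $z\in D(0,\e/4)$ and $t\le T_l$. By \eqref{e-shrink}, paths from $\psi_i(z)$ of $g_i(t)$-length less than $\e/8$ stay in $\psi_i(D(0,3\e/4))$. Geodesics from $\psi_i(z)$ of length less than $\min\{\e/8,\sqrt{t/a_l}\}$ are minimizing, and so are their limits. Hence
\[
\inj_{g_\infty(t)}\ge\min\{\e/8,\sqrt{t/a_l}\}\qquad\text{on }B_\infty(l).
\]
Since $t\le T_l$, this gives the last bound in \eqref{e-main} with a larger constant that depends only on $n$, $a_l$ and $T_l$. This proves {\bf(I)}.

\medskip
\noindent{\sc Step 3: Distances.} Let $x,y\in B_\infty(l)$ and $t\le T_{3l}$, and let $d_t$ be the length metric of $g_\infty(t)$ on $B_\infty(3l)$. We claim that
\begin{equation}\label{e-dist}
d_\infty(x,y)-\beta\sqrt{a_{3l}t}\le d_t(x,y)\le e^{a_{3l}t/2}\,d_\infty(x,y).
\end{equation}
Choose $x_i\to x$ and $y_i\to y$. A path from $x$ to $y$ in $B_\infty(3l)$ can be approximated, chart by chart, by paths from $x_i$ to $y_i$ in $B_i(3l+2)$ whose $g_i(t)$-lengths converge to its $g_\infty(t)$-length. Lemma \ref{l-dist} then gives the first inequality. For the second, take $g_i$-minimizing geodesics from $x_i$ to $y_i$. They lie in $B_i(2l)$, and their $g_i(t)$-speed is at most $e^{a_{3l}t/2}$ by \eqref{e-shrink}. A subsequence converges to a path from $x$ to $y$, and length is lower semicontinuous. This proves \eqref{e-dist}.

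Under the assumption of {\bf(II)}, every constant above is independent of $l$, say $a_l=a$ and $T_l=T$. So $g_\infty(t)$ is defined on $M_\infty\times(0,T]$ and has bounded curvature at each time. Letting $l\to\infty$ in \eqref{e-dist} gives
\[
d_\infty-\beta\sqrt{at}\le d_{g_\infty(t)}\le e^{at/2}d_\infty\qquad\text{on }M_\infty\times M_\infty .
\]
The two distances are therefore quasi-isometric. Sets bounded for $g_\infty(t)$ are bounded for $d_\infty$, hence precompact, so $g_\infty(t)$ is complete.
\end{proof}

\appendix

\section{Auxiliary results}

For an algebraic K\"ahler curvature tensor $S$, written in a unitary frame, put
\begin{equation}\label{e-Q}
Q(S)_{i\bar jk\bar l}=\sum_{p,q}\big(S_{i\bar jp\bar q}S_{q\bar pk\bar l}+S_{i\bar lp\bar q}S_{q\bar pk\bar j}-S_{i\bar pk\bar q}S_{p\bar jq\bar l}\big).
\end{equation}
The following algebraic fact, found by Cao and Hamilton, is the reason why the flow preserves $\OB\ge0$. Proofs are in \cite{GuZhang,Wilking}.

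\begin{lma}\label{l-null}
If $S$ has $\OB\ge0$ and $S_{1\bar12\bar2}=0$, then $Q(S)_{1\bar12\bar2}\ge0$.
\end{lma}

The next theorem is due to Ni \cite{Ni} for non-negative bisectional curvature, which covers $n=1$. Li and Ni \cite[Proposition 6.1]{LiNi} extended it to $\OB\ge0$.

\begin{thm}\label{t-ancient}
A complete non-flat ancient K\"ahler-Ricci flow with bounded curvature, $\OB\ge0$ and $\Ric\ge0$ satisfies $\lim_{r\to\infty}r^{-2n}V_t(x,r)=0$.
\end{thm}

We also use the distance estimate of Hamilton and Perelman \cite[Lemma 8.3(b)]{Perelman}, in the local form given by Simon and Topping \cite{ST1}. We include its proof.

\begin{lma}\label{l-dist}
There is $\beta=\beta(n)$ with the following property. Let $(M,g_0)$ be complete. Let $g(s)$, $s\in[0,t]$, be a K\"ahler-Ricci flow on an open set $U$ with $g(0)=g_0$ and $|\Rm|\le a/s$. If $\overline{B_0(y,r)}\subset U$, then every path in $U$ from $y$ to a point outside $B_0(y,r)$ has $g(t)$-length at least $r-\beta\sqrt{at}$.
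\end{lma}

\begin{proof}
Let $\rho(s)$ be the least $g(s)$-length of such a path. Then $\rho$ is Lipschitz and $\rho(0)=r$. The value $\rho(s)$ is attained by a minimizing unit speed geodesic $\gamma$ in $\overline{B_0(y,r)}$. We have
\[
\int_\gamma\Ric(\gamma',\gamma')\le C_n\sqrt{a/s}.
\]
This is clear if $\gamma$ is shorter than $2\sqrt{s/a}$. Otherwise it follows from the second variation formula, applied to parallel normal fields cut off linearly over a length $\sqrt{s/a}$ at each end. Wherever $\rho$ is differentiable, $\rho'=-\frac12\int_\gamma\Ric(\gamma',\gamma')$. Integrating over $[0,t]$ proves the lemma.
\end{proof}

Finally, we list the standard tools in the form in which they were used, up to scaling.

\begin{enumerate}
\item[(S1)] \emph{Shi's estimates} \cite{Shi}. If $B_0(x,1)$ is precompact and a Ricci flow has $|\Rm|\le A$ on $B_0(x,1)\times[0,1]$, then $|\nabla^k\Rm|(x,1)\le C(n,k,A)$.

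\item[(S2)] \emph{Normal coordinates} \cite{CGT,Hamilton}. If $B(x,1)$ is precompact, has $|\Rm|\le A$ and has volume at least $1/A$, then $\inj(x)\ge c(n,A)$. In normal coordinates on a ball of definite size, the metric is close to the Euclidean one, and bounds for all $\nabla^k\Rm$ give bounds for all its derivatives.

\item[(S3)] \emph{Hamilton's compactness theorem} \cite{Hamilton}, see also \cite[Appendix E]{KL}. Consider Ricci flows on precompact balls $B_{g_j(0)}(x_j,r_j)$, for times in $[-r_j,0]$, where $r_j\to\infty$. If their curvatures are uniformly bounded and $\inj_{g_j(0)}(x_j)$ is bounded below, a subsequence converges smoothly to a complete flow on $(-\infty,0]$. Parallel complex structures subconverge with the metrics.

\item[(S4)] \emph{Linear parabolic estimates} \cite[Chapters IV and VI]{Lieberman}. Let $\mathcal L$ be a uniformly elliptic operator on the Euclidean unit ball $D_1$, with coefficients bounded in $C^1(D_1\times[0,1])$. If $(\p_s-\mathcal L)\varphi=f$ on $D_1\times[0,\tau]$, where $\tau\le1$ and $\varphi(\cdot,0)=0$, then for $0<\alpha<1$,
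\[
\|\varphi\|_{C^{2+\alpha,1+\alpha/2}(D_{1/2}\times[0,\tau])}\le C\big(\|f\|_{C^{\alpha,\alpha/2}}+\sup|\varphi|\big),
\]
with $C$ independent of $\tau$. The corresponding higher order estimates hold for more regular coefficients. If $u\ge0$ is Lipschitz and $(\p_s-\mathcal L)u\le0$ weakly on $D_1\times[0,1]$, then $u(0,1)^2\le C\iint u^2$.
\end{enumerate}

\end{document}
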